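\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{A short proof of the shrinkage rate formula for knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\C}{\mathbb C}
\newcommand*{\ima}{\textup{i}}
\newcommand*{\muinf}{\underline{\smash{\mu}}}
\newcommand*{\musup}{\overline{\mu}}

\begin{document}

\begin{abstract}
Kammeyer computed the lower and upper rates at which the cellular spectral gap closes in the finite cyclic coverings of a knot complement. We give a short and elementary proof of his theorem. A quotient of norms of minors determines the gap of each covering up to a bounded factor. The upper rate then follows from the definition of the irrationality exponent, and the lower rate from the pigeonhole principle. The argument also shows that almost all coverings follow the lower rate.
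\end{abstract}

\maketitle

\section{Introduction}

Consider a knot \(K \subset S^3\) with exterior \(X\), and write \(X_n\) and \(X_\infty\) for the \(n\)-fold and the infinite cyclic covering of \(X\). Much of the behavior of \(X_n\) for large \(n\) is governed by the Alexander polynomials of \(K\). A familiar instance is the growth of torsion in homology \cite{SW}. Kammeyer \cite{Shrinkage} found another instance in the decay of spectral gaps.

To describe it, fix an arbitrary CW structure on \(X\), lift it to the coverings, and declare the cells of \(X_n\) to be an orthonormal basis of \(C_*(X_n;\C)\). The \emph{spectral gap} \(\sigma_n\) is the least positive singular value of the differential \(d_2^n \colon C_2(X_n;\C) \rightarrow C_1(X_n;\C)\).

\begin{definition}[Kammeyer]
The numbers
\[ \muinf(K) = \liminf_{n \rightarrow \infty} \frac{-\log \sigma_n}{\log n} \quad \text{and} \quad \musup(K) = \limsup_{n \rightarrow \infty} \frac{-\log \sigma_n}{\log n} \]
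are called the \emph{lower} and the \emph{upper shrinkage rate} of \(K\).
\end{definition}

Both rates are determined by the \emph{reduced Alexander polynomial} \(\Lambda = \Delta_1/\Delta_2\), the quotient of the first two Alexander polynomials. List its distinct roots on the upper unit semicircle as
\[ e^{\pi \ima t_1}, \ldots, e^{\pi \ima t_u}, \qquad 0 < t_j < 1. \]
We write \(\muinf_j\) for the multiplicity of the \(j\)-th root and \(\nu_j\) for the irrationality exponent of \(t_j\), as defined in Section~\ref{sec:excursion}. Our purpose is to give a simple proof of the main result of \cite{Shrinkage}.

\begin{theorem}[Kammeyer] \label{thm:main}
If \(\Lambda\) vanishes nowhere on the unit circle, then \(\inf_n \sigma_n > 0\) and both shrinkage rates are zero. In all other cases,
\[ \muinf(K) = \max_{1 \le j \le u} \muinf_j \quad \text{and} \quad \musup(K) = \max_{1 \le j \le u} \nu_j \muinf_j. \]
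\end{theorem}

We obtain all three assertions from a single formula. For \(t \in \R\) let
\[ \delta_n(t) = \min \left\{ |t-x| \colon x \in \tfrac{2}{n}\Z,\ x \neq t \right\} \ \in \ \left(0, \tfrac{2}{n}\right]. \]
For positive functions we write \(f \asymp g\) if \(f/g\) lies between two positive constants. For sequences we require this for large \(n\) only. The constants may depend on \(K\) and on the CW structure.

\begin{theorem} \label{thm:formula}
Every knot satisfies
\[ \sigma_n \asymp \min_{1 \le j \le u} \delta_n(t_j)^{\muinf_j}, \]
where a minimum over \(j\) is understood to be \(1\) if \(u = 0\).
\end{theorem}

The proof in \cite{Shrinkage} first brings the differential of \(X_\infty\) into Smith normal form. It controls the base changes uniformly in \(n\) by operator bounds and singular value inequalities, and then discards the higher invariant factors. Four separate estimates give the two rates. One of them rests on \cite[Proposition~12]{Approximating}, whose proof uses Kronecker's theorem and the structure of closed subgroups of a torus.

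We keep Kammeyer's idea of evaluating at roots of unity, and simplify the rest in three ways. First, the least positive singular value of a matrix of rank \(k\) is the norm of its matrix of \(k\)-minors divided by the norm of its matrix of \((k-1)\)-minors. This produces \(\Delta_1/\Delta_2\) directly, so that neither base changes nor higher invariant factors appear. Second, interchanging two minima separates the roots from one another, so that we never have to locate a minimizing root of unity. Third, Kronecker's theorem gives way to a count: among \(u+1\) consecutive values of \(n\), each of the \(u\) roots can cause an unusually small gap at most once. This count also sharpens the statement about the lower rate.

\begin{theorem} \label{thm:typical}
Suppose \(u \ge 1\) and let \(L > u\) be an integer. There is \(C \ge 1\) such that among any \(L\) sufficiently large consecutive integers \(n\), all but at most \(u\) satisfy
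\[ C^{-1} n^{-\muinf(K)} \le \sigma_n \le C n^{-\muinf(K)}. \]
In particular, for each \(\varepsilon > 0\) the integers \(n\) with \(\bigl|\frac{-\log \sigma_n}{\log n} - \muinf(K)\bigr| > \varepsilon\) form a set of density zero.
\end{theorem}

The tools themselves are classical. The relation between minors and products of singular values is standard matrix analysis \cite{Bhatia}. L\"uck \cite{Lueck} used minors to estimate spectral density functions of matrices over \(\C[\Z^d]\), and Kaveh and Makhnatch \cite{KM} recover the invariant factors of a matrix of Laurent series from the asymptotics of its singular values. Our count is based on subtracting two multiples of a real number, as in the usual proof of Dirichlet's approximation theorem.

Section~\ref{sec:alexander} relates \(\Lambda\) to singular values, and Section~\ref{sec:gaps} deduces Theorem~\ref{thm:formula}. Section~\ref{sec:excursion} contains two observations on \(\delta_n(t)\), from which Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}. The supplementary Theorem~\ref{thm:typical} is proved in Section~\ref{sec:typical}. No result of \cite{Shrinkage} or \cite{Approximating} enters the proofs.

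\section{Reduced Alexander polynomials and singular values}
\label{sec:alexander}

Choose a lift to \(X_\infty\) of each oriented cell of \(X\), and let \(z\) generate the deck group. The second differential of \(X_\infty\) becomes a matrix \(A\) over \(\Z[z^{\pm 1}]\). Let \(k\) be its rank over \(\Q(z)\). We have \(k \ge 1\) as soon as some \(\sigma_n\) is defined.

The \emph{Alexander polynomials} \(\Delta_1\) and \(\Delta_2\) are the greatest common divisors of the minors of \(A\) of size \(k\) and \(k-1\), respectively, where the minor of size zero is \(1\). Laplace expansion shows that \(\Delta_2\) divides \(\Delta_1\). The only fact we need from knot theory is the classical identity \(\Delta_1(1) = \pm 1\), see \cite{Rolfsen}. It makes \(\Delta_1(-1)\) odd, so that \(\Lambda(\pm 1) \neq 0\). Hence \(t_1, \ldots, t_u\) are all the zeros of \(t \mapsto \Lambda(e^{\pi \ima t})\) in the closed interval \([0,1]\).

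For a nonzero complex matrix \(M\), let \(\sigma^+(M)\) be its least positive singular value and let \(\|M\|\) be its operator norm.

\begin{lemma} \label{lemma:minors}
There is a continuous function \(h \colon S^1 \rightarrow (0,\infty)\) such that
\[ \sigma^+(A(z)) = h(z)\, |\Lambda(z)| \]
for all \(z \in S^1\) with \(\Delta_1(z) \neq 0\).
\end{lemma}

\begin{proof}
Let \(M^{[i]}\) be the \(i\)-th exterior power of a matrix \(M\), whose entries are the minors of size \(i\). Exterior powers respect products and unitarity. So if \(M\) has singular values \(s_1 \ge s_2 \ge \cdots\), the singular value decomposition gives \(\|M^{[i]}\| = s_1 \cdots s_i\). For \(M\) of rank \(k\) it follows that
\begin{equation} \label{eq:quotient}
\sigma^+(M) = s_k = \frac{\|M^{[k]}\|}{\|M^{[k-1]}\|}.
\end{equation}
Write \(A^{[k]} = \Delta_1 B_1\) and \(A^{[k-1]} = \Delta_2 B_2\). The entries of each \(B_i\) have greatest common divisor one, by Gauss's lemma also in the principal ideal domain \(\Q[z^{\pm 1}]\). Thus they have no common zero on \(S^1\), and \(h(z) = \|B_1(z)\| / \|B_2(z)\|\) is continuous and positive. If \(\Delta_1(z) \neq 0\), then \(A(z)\) has rank exactly \(k\), and \eqref{eq:quotient} is the asserted identity.
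\end{proof}

\section{Spectral gaps and roots on the unit circle}
\label{sec:gaps}

We now express \(\sigma_n\) as the minimum of one fixed function over the grid \(T_n = [0,1] \cap \frac{2}{n}\Z\). Any comparison for that function is then automatically uniform in \(n\).

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The matrix of \(d_2^n\) in the cellular bases arises from \(A\) by substituting the permutation matrix of an \(n\)-cycle for \(z\). Diagonalizing this permutation matrix unitarily turns \(d_2^n\) into \(\bigoplus_{\zeta^n = 1} A(\zeta)\), which is nonzero for large \(n\). Since \(A\) has real coefficients, \(A(\zeta)\) and \(A(\overline{\zeta})\) have the same singular values. Therefore
\begin{equation} \label{eq:grid}
\sigma_n = \min_{t \in T_n} f(t), \quad \text{where} \quad f(t) = \sigma^+\bigl(A(e^{\pi \ima t})\bigr).
\end{equation}
Should \(A(e^{\pi \ima t})\) be the zero matrix, we set \(f(t) = \max_{|z|=1} \|A(z)\|\), which does not affect the minimum.

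Put \(|x|_* = |x|\) for \(x \neq 0\) and \(|0|_* = 1\). We claim that on \([0,1]\),
\begin{equation} \label{eq:comparison}
f(t) \asymp g(t), \quad \text{where} \quad g(t) = \min_j |t - t_j|_*^{\muinf_j}.
\end{equation}
The quotient \(|\Lambda(e^{\pi \ima t})| / g(t)\) is continuous and positive away from the points \(t_j\). It has a finite positive limit at \(t_j\), because the numerator vanishes there to order \(\muinf_j\) and \(g(t) = |t-t_j|^{\muinf_j}\) on a punctured neighborhood. By Lemma~\ref{lemma:minors}, the function \(f/g\) thus agrees outside a finite set with a continuous positive function on \([0,1]\). Its finitely many remaining values are positive real numbers as well. This proves \eqref{eq:comparison}.

Combining \eqref{eq:grid} with \eqref{eq:comparison} and interchanging the minima, we get
\[ \sigma_n \asymp \min_j \, \min_{t \in T_n} |t-t_j|_*^{\muinf_j} = \min_j \delta_n(t_j)^{\muinf_j}. \]
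The last equality holds once \(\frac{2}{n} \le \min\{t_j, 1-t_j\}\) for all \(j\). For then a point realizing \(\delta_n(t_j)\) lies in \(T_n\), and \(\delta_n(t_j) < 1 = |0|_*\).
\end{proof}

\section{An excursion to rational approximation}
\label{sec:excursion}

The \emph{irrationality exponent} \(\nu(t)\) of \(t \in \R\) is the supremum of those \(\nu > 0\) for which
\[ 0 < \left| t - \frac{m}{n} \right| \le n^{-\nu} \]
has infinitely many solutions \((m,n) \in \Z \times \Z_{>0}\). The exponents \(\nu_j = \nu(t_j)\) are finite by the theory of linear forms in logarithms, as explained in \cite[Section~4]{Shrinkage}, but our argument does not depend on this. The first lemma merely rewrites the definition.

\begin{lemma} \label{lemma:exponent}
For all \(t \in \R\) we have \(\displaystyle \limsup_{n \rightarrow \infty} \frac{-\log \delta_n(t)}{\log n} = \nu(t)\).
\end{lemma}

\begin{proof}
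For fixed \(n\), the defining inequality has finitely many solutions \(m\), and it has at least one if and only if \(\delta_{2n}(t) \le n^{-\nu}\). Hence
\[ \nu(t) = \limsup_{n \rightarrow \infty} \frac{-\log \delta_{2n}(t)}{\log n}. \]
Now \(\delta_n(t) \ge \delta_{2n}(t)\) gives ``\(\le\)'' in the assertion. Restricting to even indices gives ``\(\ge\)'', as \(\log(2n)/\log n \rightarrow 1\).
\end{proof}

The second lemma says that unusually good denominators lie far apart.

\begin{lemma} \label{lemma:apart}
For each \(t \in \R\) and each integer \(L \ge 1\) there is \(c > 0\) such that, among any \(L\) consecutive positive integers \(n\), at most one violates the inequality \(\delta_n(t) \ge c/n\).
\end{lemma}

\begin{proof}
We have \(n\delta_n(t) = |nt-2m| \neq 0\) for some integer \(m\). If \(t\) is rational with denominator \(q\), then \(c = 1/q\) works for all \(n\). If \(t\) is irrational, let \(2c > 0\) be the least distance from any of \(t, 2t, \ldots, Lt\) to \(2\Z\). Suppose \(n < n'\) both violate the inequality. Then \(nt\) and \(n't\) have distance less than \(c\) from \(2\Z\). So \((n'-n)t\) has distance less than \(2c\) from \(2\Z\), which forces \(n'-n > L\).
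\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

It remains to take logarithms in Theorem~\ref{thm:formula}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomial \(\Lambda\) is real and \(\Lambda(\pm 1) \neq 0\), so it has no root on the unit circle precisely if \(u = 0\). In that case \(\sigma_n \asymp 1\), which gives the first assertion. For \(u \ge 1\) we have
\[ \frac{-\log \sigma_n}{\log n} = \max_j \, \muinf_j \, e_j(n) + o(1), \quad \text{where} \quad e_j(n) = \frac{-\log \delta_n(t_j)}{\log n}. \]
Upper limits commute with finite maxima, so Lemma~\ref{lemma:exponent} yields \(\musup(K) = \max_j \nu_j \muinf_j\).

From \(\delta_n(t_j) \le 2/n\) we get \(e_j(n) \ge 1 - o(1)\), hence \(\muinf(K) \ge \max_j \muinf_j\). Apply Lemma~\ref{lemma:apart} to each \(t_j\) with \(L = u+1\), and let \(c\) be the least of the resulting constants. Every block of \(u+1\) consecutive positive integers then contains an \(n\) with \(\delta_n(t_j) \ge c/n\) for all \(j\), because each \(j\) rules out at most one member of the block. Along these \(n\) all \(e_j(n)\) tend to one. Thus \(\muinf(K) = \max_j \muinf_j\).
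\end{proof}

\section{Shrinkage of typical coverings}
\label{sec:typical}

Using longer blocks in the last step, we see that the lower rate is the typical one.

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
By Lemma~\ref{lemma:apart} there is \(c > 0\) such that all but at most \(u\) of any \(L\) consecutive positive integers \(n\) satisfy \(c/n \le \delta_n(t_j) \le 2/n\) for every \(j\). For these \(n\), Theorems~\ref{thm:formula} and~\ref{thm:main} give
\[ \sigma_n \asymp \min_j n^{-\muinf_j} = n^{-\muinf(K)}, \]
with constants depending also on \(L\). This is the first assertion. It shows that the set in the second assertion has upper density at most \(u/L\), and \(L\) can be taken arbitrarily large.
\end{proof}

We close with the knot \(5_2\), which also serves as an example in \cite{Shrinkage}. Here \(\Lambda(z) = 2z^2-3z+2\), so \(u = 1\) and \(\sigma_n \asymp \delta_n(t_1)\) with \(\cos \pi t_1 = \frac{3}{4}\). The roots of \(\Lambda\) are not algebraic integers, so \(t_1\) is irrational and \(\musup(5_2) = \nu(t_1) \ge 2\) by Dirichlet's theorem. Nevertheless, of any two consecutive coverings of large degree, at least one has \(\sigma_n \asymp 1/n\).

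\end{document}
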